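\documentclass[a4paper]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand{\AND}{\textsc{And}}
\newcommand{\OR}{\textsc{Or}}
\newcommand{\AOP}{\textsc{And}-\textsc{Or} Path}
\newcommand{\aop}{\textsc{And}-\textsc{Or} path}
\newcommand{\N}{\mathbb N}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dual}{\mathbin{\bar\circ}}
\DeclareMathOperator{\room}{room}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{claim}{\par\smallskip\noindent\textit{Claim:}}{\par\smallskip}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the claim:}}{\par\smallskip}

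\begin{document}

\title{Tight Delay Bounds for Carry Bits and Linear-Size Adders\\
with Prescribed Arrival Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a circuit of two-input \AND{} and \OR{} gates can evaluate an \aop{}
$t_0 \land (t_1 \lor (t_2 \land (\dots t_{m-1})\dots))$, and hence a carry bit,
if input $t_i$ arrives at time $a(t_i)$. With $W := \sum_i 2^{a(t_i)}$, the best previous
delay guarantee, due to Brenner and Hermann, is
$\log_2 W + \log_2\log_2 m + \log_2\log_2\log_2 m + 4.3$.
We construct circuits of linear size whose delay is at most
$\log_2 W + \log_2\log_2 m + 3$ for all $m \geq 2$, and at most
$\lceil \log_2 W + \log_2\log_2 m - 2 + \eps\rceil$ for any fixed $\eps>0$ and large $m$.
We prove that the constant $-2$ is best possible, even for uniform arrival times.
We also compute all carry bits together with linear size and delay
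$\log_2 W + \log_2(H+2) + \Oh(1)$, where $H \le \log_2 m$ is the entropy of the
distribution $(2^{a(t_i)}/W)_i$. This is optimum up to an additive constant on every
instance in which the generate and propagate signal of each bit position arrive together.
\end{abstract}

\section{Introduction}

Consider Boolean variables $t_0,\dots,t_{m-1}$ and one of the two \aop s
\[
 t_0 \land (t_1 \lor (t_2 \land (\dots t_{m-1})\dots))
 \quad\text{and}\quad
 t_0 \lor (t_1 \land (t_2 \lor (\dots t_{m-1})\dots))\,.
\]
The value of $t_i$ becomes known at a prescribed time $a(t_i)\in\N$, and each two-input
\AND{} or \OR{} gate takes one unit of time. We look for a circuit of such gates that
delivers the value of the path as early as possible. This time is called the delay of the
circuit; if all arrival times are $0$, it is the depth.
Throughout, $\log$ denotes the binary logarithm and $W := \sum_{i=0}^{m-1}2^{a(t_i)}$.

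\subsection{Applications of \AOP{} Optimization}

When two $n$-bit numbers are added, the two bits in position $i$ determine a generate
signal $g_i$ and a propagate signal $p_i$. The carry bits are the \aop s
\begin{equation}\label{eq:carry}
 c_{i+1} = g_i \lor (p_i \land (g_{i-1} \lor (\dots (p_1 \land g_0)\dots)))\,,
 \qquad 0\le i<n\,.
\end{equation}
The rest of the addition needs only constant depth and linear size. As in \cite{BHS,BS}, we
therefore call a circuit that computes $c_1,\dots,c_n$ from independent inputs $g_i$, $p_i$ an
\textbf{adder}. Arrival times matter when the summands come from other logic, for instance in
a multiplier. They also matter when a timing-critical path of a chip is rewritten as an \aop{}
and replaced by a faster circuit, see \cite{BH20}.

\subsection{Previous Work}

For uniform arrival times, Grinchuk \cite{Grinchuk} obtained depth
$\log m+\log\log m+\Oh(1)$. Brenner and Silvanus \cite{BS} lowered the additive constant to
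$0.65$ and achieved linear size. Commentz-Walter \cite{CW} proved a lower bound of
$\log m+\log\log m-\Oh(1)$. For large $m$, the additive constant in this lower bound can be
taken as $-5.02$ by work of Hitzschke, as reported in \cite{BHS,BS}.

For general arrival times, $\lceil\log W\rceil$ is a lower bound on the delay \cite{Golumbic}.
Table~\ref{tab} lists upper bounds. The strongest one known to us is that of Brenner and Hermann
\cite{BH}, who adapted Grinchuk's recursion to arrival times at the price of an additive
term $\log\log\log m$. Their later dynamic program \cite{BH20} comes with the same guarantee.
An exact algorithm with exponential running time is given in \cite{BHS}.

A triple logarithm also remains in the case of linear-size adders, even with uniform arrival
times. The best depth bound we know for them is
$\log n+\log\log n+\log\log\log n+6.6$, see \cite{BS}.

\begin{table}[ht]
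\centering
\begin{tabular}{lll}
\toprule
Reference & Delay guarantee & Size\\
\midrule
\cite{RSW}; \cite{HS} & $1.441\log W+2.674$ & $\Oh(m)$\\
\cite{Spirkl} & $\lceil\log W\rceil+2\sqrt{2\log m-2}+6$ & $\Oh(m)$\\
\cite{BH} & $\log W+\log\log m+\log\log\log m+4.3$ & $\Oh(m\log m)$\\
Here, all $m\ge2$ & $\log W+\log\log m+3$ & $\Oh(m)$\\
Here, fixed $\eps>0$, large $m$ & $\lceil\log W+\log\log m-2+\eps\rceil$ & $\Oh(m)$\\
\bottomrule
\end{tabular}
\caption{Circuits for \aop s with prescribed arrival times.}
\label{tab}
\end{table}

\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:main}) is an $\Oh(m\log m)$-time algorithm that constructs
\aop{} circuits of size $\Oh(m)$, maximum fanout $\Oh(\log m)$ and delay at most
\[
 \log W+\log\log m+3\,.
\]
This is below the delay bound of \cite{BH} for every $m\ge3$. It also improves on the size and on
the running time $\Oh(m^2\log m)$ obtained there. For fixed $\eps>0$ and large $m$, the delay is at most
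\[
 \lceil\log W+\log\log m-2+\eps\rceil\,.
\]
A new lower bound shows that $-2$ cannot be replaced by a smaller constant. In particular, the
minimum depth of an \aop{} is $\lceil\log m+\log\log m-2+o(1)\rceil$
(Corollary~\ref{cor:opt}), which asymptotically closes the gap between $-5.02$ and $0.65$.

Both bounds come from statements about individual instances, in which the entropy $H\le\log m$
of the input weights takes the place of $\log m$. For a carry bit with $a(g_i)=a(p_i)$ for all
$i$, they yield a circuit whose delay exceeds the optimum by at most $4$, and by at most $1$ if
$H$ is large.

Finally, we construct linear-size adders with delay $\log W+\log(H+2)+\Oh(1)$
(Theorem~\ref{thm:adder}). For uniform arrival times, this is $\log n+\log\log n+\Oh(1)$, so the
triple logarithm of \cite{BS} disappears as well. The constants in the adder construction are
large, and this last improvement is only asymptotic. All our optimality statements refer to
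circuits over $\{\land,\lor\}$, the model of \cite{BH,BHS,BS}.

Section~\ref{sec:prelim} collects notation and known identities. Section~\ref{sec:weight}
describes and analyzes a greedy procedure on which all our upper bounds rest.
Section~\ref{sec:construct} derives the main theorem from it. The lower bound is proved in
Section~\ref{sec:lower}, and adders are treated in Section~\ref{sec:adder}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Formulation}

We write $\N=\{0,1,2,\dots\}$. All circuits consist of two-input \AND{} and \OR{} gates. The size
of a circuit is its number of gates. Inputs and gate outputs are called \textbf{signals}.
Input $t_i$ is available from time $a(t_i)$ on, and the output of a gate is available one time
unit after both of its predecessors are. The \textbf{delay} is the first time at which all
outputs are available. We allow the constants $0$ and $1$ as signals, since propagating them
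increases neither size nor delay.

Our upper bounds do not need the gates of the path to alternate. We therefore give each input
$t_i$ of $t=(t_0,\dots,t_{m-1})$ an arbitrary \textbf{type} $\circ_i\in\{\land,\lor\}$.
The type opposite to $\circ$ is denoted by $\dual$, and the neutral elements are
$e(\land):=1$ and $e(\lor):=0$.

\begin{definition}
For an \textbf{interval} $I=(t_i,t_{i+1},\dots,t_j)$ and $\beta\in\{0,1\}$, let
\[
 F_\beta(I) := t_i\circ_i(t_{i+1}\circ_{i+1}(\dots(t_j\circ_j\beta)\dots))\,.
\]
For a type $\circ$, let $S_\circ(I)$ be the result of combining all inputs of type $\circ$ in $I$
by $\circ$. If there is no such input, then $S_\circ(I):=e(\circ)$.
\end{definition}

An \aop{} is the function $F_\beta(t)$ for alternating types $\circ_0,\dots,\circ_{m-1}$ and
$\beta=e(\circ_{m-1})$.

\subsection{Recursive Circuit Construction}

The first identity below is the alternating split of \cite{Grinchuk,BH} in our notation. The
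second is a form of the usual prefix operation for adders.

\begin{lemma}
If an interval $I$ is the concatenation of $I'$ and $I''$, then, for both types $\circ$ and both
values of $\beta$,
\begin{align}
 F_\beta(I) &= F_{e(\circ)}(I')\circ\big(S_{\bar\circ}(I')\dual F_\beta(I'')\big)\,,
   \label{eq:split}\\
 F_\beta(I) &= F_0(I')\lor\big(F_1(I')\land F_\beta(I'')\big)\,. \label{eq:compose}
\end{align}
\end{lemma}

\begin{proof}
Say that $t_i$ fires if $t_i\ne e(\circ_i)$. Then $F_\beta(I)$ is the value of the first firing
input of $I$, or $\beta$ if there is none. By duality, it suffices to prove \eqref{eq:split} for
$\circ=\land$. If no input of $I'$ fires, we have $F_1(I')=1$ and $F_0(I')=S_\lor(I')=0$, so all
expressions equal $F_\beta(I'')$. Otherwise, $F_\beta(I)=F_0(I')=F_1(I')$, which gives
\eqref{eq:compose}. If this common value is $0$, then \eqref{eq:split} is clear. If it is $1$,
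the first firing input has type $\lor$, so $S_\lor(I')=1$ and \eqref{eq:split} holds again.
\end{proof}

\subsection{Delay, Weight and Entropy}

\begin{definition}
The \textbf{weight} of $t_i$ is $W(t_i):=2^{a(t_i)}$. The weight $W(I)$ of an interval is the sum
of the weights of its inputs, so $W=W(t)$. With $q_i:=W(t_i)/W$, the \textbf{entropy} of the
instance is $H:=\sum_i q_i\log(1/q_i)$.
\end{definition}

We have $0\le H\le\log m$, with $H=\log m$ for uniform arrival times. Whenever a delay $d$ is
under consideration, we write $x:=d-\log W$. Then
\begin{equation}\label{eq:mean}
 2^{a(t_i)-d}=q_i\,2^{-x}
 \qquad\text{and}\qquad
 \sum_{i} q_i\,(d-a(t_i)) = H+x\,.
\end{equation}

\begin{rem}\label{rem:kraft}
We use Kraft's inequality in the following form (see \cite{Golumbic}). There is a binary tree of
delay at most $d\in\N$ whose leaves have arrival times $\alpha_1,\dots,\alpha_l\in\N$ if and only if
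$\sum_i2^{\alpha_i}\le2^d$. In particular, $S_\circ(I)$ can be computed by time
$\lceil\log W(I)\rceil$ with fewer than $|I|$ gates.
\end{rem}

\section{Bounding the Weight for Given Delay}\label{sec:weight}

We define two increasing functions of $H\ge0$ by
\[
 \delta(H):=\sqrt{(H+2)\log(H+2)}
 \qquad\text{and}\qquad
 \varphi(H):=\min\Big\{2H+4,\ \frac H4+12\,\delta(H)\Big\}\,.
\]
Note that $\varphi(H)\ge4$, and that $\varphi(H)=(\frac14+o(1))H$ for $H\to\infty$. This section
is devoted to the following statement.

\begin{theorem}\label{thm:weight}
Let $d\in\N$ satisfy $W\le 2^d/\varphi(H)$. Then, for $\beta\in\{0,1\}$, there is a circuit
for $F_\beta(t)$ with delay at most $d$.
\end{theorem}

\begin{rem}
The inductions in \cite{Grinchuk,BH} choose the position of each split \eqref{eq:split} from a
weight budget for $I'$. With arrival times, a single heavy input next to this position can leave
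much of the budget unused, which is the main difficulty in \cite{BH}. We use the same splits, but
do not choose their positions in advance. Instead, we fill a tree of height $d$ from left to
right, much as one assigns codewords in an alphabetic code \cite{GM}, and split wherever a
subtree can take no more. We will see that an input then wastes less than three times its own
weight over all levels together.
\end{rem}

In Section~\ref{sec:adder}, the same procedure will be applied to precomputed intervals in place
of single inputs, so we describe it in this generality.

\begin{definition}
A \textbf{block instance} is a partition of an interval $I$ into consecutive non-empty intervals
$B_0,\dots,B_{k-1}$, called blocks, together with natural numbers $a_j\le b_j$ such that
$S_\land(B_j)$ and $S_\lor(B_j)$ are available at time $a_j$, and $F_0(B_j)$ and $F_1(B_j)$ are
available at time $b_j$. The \textbf{elementary instance} is given by $I=t$, $B_j=(t_j)$ and
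$a_j=b_j=a(t_j)$.
\end{definition}

In the elementary instance, each of the four signals of $B_j$ is $t_j$ or a constant.

Fix a block instance and an integer $d\ge\max_j b_j$. The \textbf{run} for $d$ sets a global
counter $j:=0$ and calls $\textsc{Fill}(d,\land,0)$, see Algorithm~\ref{alg}. It
\textbf{succeeds} if all blocks are placed. The run produces a rooted tree, from which we will
read off a circuit. The load of a node reserves space for the term $S_{\bar\circ}(I')$ of an
earlier split.

\begin{algorithm}[ht]
\DontPrintSemicolon
Create a node $v$ with \textbf{height} $h(v):=h$, \textbf{type} $\circ$ and \textbf{load} $w(v):=w$.\;
\uIf{$j=k$ \textnormal{or} $w+2^{b_j}>2^h$}{
  $v$ is an \textbf{idle leaf}, \textbf{charged} to the current value of $j$.\;}
\uElseIf{$h=b_j$}{
  $v$ is a leaf. \textbf{Place} $B_j$ at $v$ and set $j:=j+1$.\;}
\uElseIf{$w\ge2^{h-1}$}{
  $v$ is a \textbf{symmetric node} with the single child $\textsc{Fill}(h-1,\circ,w-2^{h-1})$.\;}
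\Else{
  $v$ is an \textbf{alternating node} with left child $L:=\textsc{Fill}(h-1,\circ,w)$.\;
  A block is \textbf{copied} at $v$ if it is placed below $L$ and has an input of type $\dual$.\;
  Let $w'$ be the sum of $2^{a_i}$ over the blocks $B_i$ copied at $v$.\;
  The right child of $v$ is $R:=\textsc{Fill}(h-1,\dual,w')$.\;}
\Return $v$.\;
\caption{$\textsc{Fill}(h,\circ,w)$}
\label{alg}
\end{algorithm}

Here and in the following, ``below $v$'' means ``in the subtree rooted at $v$'', including $v$.
Let $I_v$ be the concatenation of the blocks placed below $v$, and let
$\room(v):=2^{h(v)}-w(v)$. Let $\kappa_j(v)$ be the number of nodes below $v$ at which $B_j$ is
copied, and let $\kappa_j$ be this number for the root. A node is \textbf{branching} if it has two
non-idle children. As heights decrease by one along each edge, every node $v$ satisfies
\begin{equation}\label{eq:leaves}
 \sum_{u\text{ leaf below }v}2^{h(u)}\le2^{h(v)}\,.
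\end{equation}

\begin{lemma}\label{lem:account}
Every node $v$ has the following properties.
\begin{enumerate}
\item[(a)] We have $\room(v)\ge0$.
\item[(b)] If $v$ is not idle and is created while the counter is $j$, then $B_j$ is placed below $v$.
\item[(c)] We have
$\displaystyle\room(v)=\sum_{B_j\text{ placed below }v}\big(2^{b_j}+\kappa_j(v)\,2^{a_j}\big)
 +\sum_{u\text{ idle, below }v}\room(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The root and all left children have positive room. The child of a symmetric node has the same room as
its parent. For a right child, \eqref{eq:leaves} for its sibling and $a_i\le b_i$ give
$w'\le2^{h-1}$. This shows (a).

We prove (b) and (c) by induction on the height. A leaf at which $B_j$ is placed has load $0$ and
room $2^{b_j}$, so both statements hold for leaves. A symmetric node inherits them from its child,
which has the same room and hence is not idle. Now let $v$ be alternating, so $h(v)>b_j$. If $L$ is
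idle, then $R$ has load $0$ and height at least $b_j$, so $R$ is not idle. This gives (b).
Statement (c) follows from $\room(v)=\room(L)+\room(R)+w'$.
\end{proof}

Next we turn the tree into a circuit. Sharing gates between the functions $S_{\bar\circ}(I')$ of
different splits was used by Brenner and Silvanus \cite{BS} to obtain linear size for uniform
arrival times. We organize the sharing by binary addition of weights.

\begin{lemma}\label{lem:circuit}
If the run for $d$ succeeds, then $F_\beta(I)$ can be computed from the signals of the blocks with
delay at most $d$, and the number of gates needed is at most
\[
 3k+\sum_{v\text{ branching}}\min\{k,h(v)\}\ \le\ 3k^2\,.
\]
\end{lemma}

\begin{proof}
A \textbf{$\circ$-list} $T$ is a set of signals with pairwise distinct ranks in $\N$ such that a
signal of rank $r$ is available at time $r$. Its weight is the sum of $2^r$ over all its ranks $r$.
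Its value $\val(T)$ is the result of combining its signals by $\circ$, or $e(\circ)$ if $T$ is
empty. To add two $\circ$-lists, take their union and, as long as two signals have the same rank
$r$, replace them by a new $\circ$-gate on these two signals, with rank $r+1$. This adds the weights
and combines the values by $\circ$.

For each non-idle node $v$ and both types $\circ$, we build a $\circ$-list $T_\circ(v)$ with value
$S_\circ(I_v)$. At the leaf of $B_j$, it consists of $S_\circ(B_j)$ with rank $a_j$ if $B_j$ has an
input of type $\circ$, and is empty otherwise. At a branching node, we add the lists of the
children. Any other node takes over the lists of its non-idle child. We start with at most $2k$
signals, and each gate replaces two signals by one, so at most $2k$ gates are used. If $u$ is a
branching node of type $\circ$ with children $L$ and $R$, we write $T_u:=T_{\bar\circ}(L)$. This
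list has weight $w(R)\le2^{h(u)-1}$, and it contains at most $\min\{k,h(u)\}$ signals.

\begin{claim}
Let $v$ be a non-idle node of type $\circ$, let $T$ be a $\circ$-list of weight $w(v)$, and let
$\beta\in\{0,1\}$. There is a formula for $\val(T)\circ F_\beta(I_v)$ with delay at most $h(v)$. It
has one leaf for each signal of $T$, one for each block placed below $v$, and one for each signal of
$T_u$ for each branching node $u$ below $v$.
\end{claim}

\begin{claimproof}
We use induction on $h:=h(v)$. If $B_j$ is placed at $v$, then $T$ is empty and we take the signal
$F_\beta(B_j)$. If $v$ is symmetric, then $2^{h-1}\le w(v)<2^h$, so $T$ contains a signal $y$ of
rank $h-1$. We join $y$ by a $\circ$-gate to the formula for the child and the list
$T\setminus\{y\}$. Now let $v$ be alternating with children $L$ and $R$. By
Lemma~\ref{lem:account}(b), at most one of them is idle.

\textbf{Case 1:} $R$ is idle. Then $I_v=I_L$, and we take the formula for $L$, $T$ and $\beta$.

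\textbf{Case 2:} $L$ is idle. Then $I_v=I_R$ and $w(R)=0$, so $R$ provides a formula for
$F_\beta(I_v)$ with delay at most $h-1$. If $T$ is empty, we are done. Otherwise, the ranks in $T$
are at most $h-2$, and combining its signals in increasing order of rank yields $\val(T)$ by time
$h-1$. One further gate completes the formula.

\textbf{Case 3:} $v$ is branching. By \eqref{eq:split}, we have
\[
 \val(T)\circ F_\beta(I_v)=\big(\val(T)\circ F_{e(\circ)}(I_L)\big)\circ
 \big(\val(T_v)\dual F_\beta(I_R)\big)\,,
\]
and the induction hypothesis for $L$ and $R$ applies to the two brackets. The claim follows.
\end{claimproof}

Apply the claim to the root and the empty list. A formula has fewer gates than leaves, and there are
$k-1$ branching nodes. This yields the size bounds.
\end{proof}

For example, for six inputs with arrival time $0$ and types $\land,\lor,\dots,\land,\lor$, the run for
$d=3$ succeeds. After removing constants, the circuit for $\beta=0$ is
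$(t_0\land(t_1\lor t_2))\land((t_1\lor t_3)\lor(t_4\land t_5))$.

It remains to find out when a run succeeds. By Lemma~\ref{lem:account}(c), room is spent on the
blocks, on their copies, and on idle leaves. We begin with the idle leaves. For $j<k$, let
$\omega_j$ be the total room of the idle leaves charged to $j$.

\begin{lemma}\label{lem:waste}
If $B_j$ is not placed, then $\omega_j<2\cdot2^{b_j}$. If $B_j$ is placed and the path from the
root to its leaf contains exactly $r_j$ right children, then
$\omega_j<\min\{3,1+r_j\}\cdot2^{b_j}$.
\end{lemma}

\begin{proof}
Each idle leaf charged to $j$ has room less than $2^{b_j}$. We also use the following observation.
\begin{itemize}
\item[($*$)] If a node of load $0$ and height at least $b_j$ is created while the counter is $j$,
the recursion descends through left children and places $B_j$ before it creates another idle leaf.
\end{itemize}
In particular, $\omega_0=0$. Let $j\ge1$. We may assume that $B_{j-1}$ is placed, since otherwise
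$\omega_j=0$. After placing $B_{j-1}$, the recursion returns towards the root. On the way, it creates
right children $R_1,R_2,\dots$ of ancestors of the leaf of $B_{j-1}$, until one of these children is
not idle or the run ends. Let $R_1,\dots,R_s$ be the idle ones.

Suppose that $s\ge1$, and let $L$ be the sibling of $R_s$. The leaves $R_1,\dots,R_{s-1}$ lie below
$L$, and $w(R_s)$ is at most the sum of $2^{h(u)}$ over the non-idle leaves $u$ below $L$. Hence
\eqref{eq:leaves} for $L$ gives
\[
 \sum_{i<s}\room(R_i)\le\sum_{i<s}2^{h(R_i)}\le2^{h(L)}-w(R_s)=\room(R_s)<2^{b_j}\,.
\]
So the total room of $R_1,\dots,R_s$ is less than $2\cdot2^{b_j}$, which is also true for $s=0$.

If $B_j$ is not placed, then by Lemma~\ref{lem:account}(b) the run creates no further node, and we are
done. Otherwise, $B_j$ is placed below $R_{s+1}$, so $r_j\ge1$. An idle leaf created on the way down
from $R_{s+1}$ to the leaf of $B_j$ must be a left child, and ($*$) applies to its sibling. Thus there
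is at most one such leaf, and if there is one, then $r_j\ge2$.
\end{proof}

\begin{corollary}\label{cor:blocks}
The run for $d\ge\max_jb_j$ succeeds if
$\sum_{j}\big(4\cdot2^{b_j}+(d-a_j)2^{a_j}\big)\le2^d$.
\end{corollary}

\begin{proof}
In a run that fails, no leaf is charged to $k$. Lemma~\ref{lem:account}(c) for the root and
Lemma~\ref{lem:waste} then give
\begin{equation}\label{eq:fail}
 2^d=\sum_{B_j\text{ placed}}\big(2^{b_j}+\kappa_j2^{a_j}\big)+\sum_{j<k}\omega_j
 <\sum_{j<k}\big(4\cdot2^{b_j}+\kappa_j2^{a_j}\big)\,.
\end{equation}
Since $\kappa_j\le d-b_j\le d-a_j$, this contradicts the assumption.
\end{proof}

In the elementary instance, the estimate $\kappa_j\le d-a_j$ is too large by a factor of about $4$ on
average. An input is copied only where its path turns left, and only if the node in question has the
opposite type. The next lemma makes this precise.

\begin{lemma}\label{lem:copies}
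Consider a run on the elementary instance with $2^d\ge W$, successful or not, and let
$K:=\sum_jq_j\kappa_j$. For $0<\eps\le1$, we have
\[
 K\le\frac{1+3\eps}{4}\,(H+x)+\frac{1.4}{\eps}\,(x+2)\,.
\]
\end{lemma}

\begin{proof}
Let $z:=(1+3\eps+\eps^2)/(1+\eps)$. Fix a type $\tau$, and for each node $v$ let
\[
 Z(v):=\sum_{t_j\in I_v,\ \circ_j=\tau}z^{\kappa_j(v)}\,(2+\eps)^{a_j-h(v)}\,.
\]
We show by induction that $Z(v)\le1$ if $v$ has type $\tau$, and $Z(v)\le1+\eps$ otherwise. For a
leaf, $Z(v)\in\{0,1\}$. A symmetric node has the same type as its child, and its value of $Z$ is not
larger. If $v$ is alternating, its left child $L$ has the type of $v$ and its right child $R$ has the
opposite type. Therefore
\begin{align*}
 Z(v)&=\frac{Z(L)+Z(R)}{2+\eps}\le\frac{1+(1+\eps)}{2+\eps}=1
   &&\text{if $v$ has type $\tau$,}\\
 Z(v)&=\frac{z\,Z(L)+Z(R)}{2+\eps}\le\frac{z(1+\eps)+1}{2+\eps}=1+\eps
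   &&\text{otherwise.}
\end{align*}
Adding the bounds at the root for both choices of $\tau$ shows that the placed inputs contribute at
most $2+\eps\le3$ to the sum $\sum_jz^{\kappa_j}(2+\eps)^{a_j-d}$. The other inputs have $\kappa_j=0$
and contribute at most $W/2^d\le1$. By \eqref{eq:mean}, this means
\[
 \sum_jq_j\,z^{\kappa_j}\,(1+\eps/2)^{-(d-a_j)}\le2^{x+2}\,.
\]
Concavity of the logarithm and \eqref{eq:mean} yield
\[
 K\ln z\le(H+x)\ln(1+\eps/2)+(x+2)\ln2\,.
\]
The lemma now follows from $\ln(1+\eps/2)\le\eps/2$ and
$\ln z\ge1-\frac1z\ge\frac{2\eps}{1+3\eps}\ge\frac\eps2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
We have $2^x\ge\varphi(H)\ge4$. By Lemma~\ref{lem:circuit}, it suffices to show that the run for $d$
on the elementary instance succeeds. Assume that it fails.

The path to a placed input $t_j$ has $d-a_j$ edges, and $t_j$ is copied only where this path enters a
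left child. So $\kappa_j\le d-a_j-r_j$. By Lemma~\ref{lem:waste}, each input $t_j$, placed or not,
thus contributes less than $(d-a_j+2)2^{a_j}$ to the middle expression in \eqref{eq:fail}. Dividing by
$W$ gives $2^x<H+x+2$. Since $x\ge2$ implies $x\le2^{x-1}$, we conclude
\begin{equation}\label{eq:first}
 2^x<2H+4\,.
\end{equation}

Write $\delta:=\delta(H)$, and set
\begin{equation}\label{eq:eps}
 \ell:=\log(H+2)\,,\qquad \eps:=\sqrt{\ell/(H+2)}<1\,.
\end{equation}
Then $\eps H\le\delta=\ell/\eps$, $1\le\ell\le\delta$ and $4\le3\delta$. By \eqref{eq:first}, we have
$x<\ell+1$, so $x\le2\ell$ and $x+2\le4\ell$. The inequality in \eqref{eq:fail} and
Lemma~\ref{lem:copies} give
\[
 2^x<4+K\le4+\frac H4+\frac34\eps H+x+\frac{1.4}{\eps}(x+2)
 \le\frac H4+(3+0.75+2+5.6)\,\delta\le\frac H4+12\,\delta\,.
\]
Together with \eqref{eq:first}, this contradicts $2^x\ge\varphi(H)$.
\end{proof}

\section{Constructing Fast Circuits}\label{sec:construct}

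The circuits of the previous section are small whenever $W$ is.

\begin{lemma}\label{lem:size}
The circuit of Theorem~\ref{thm:weight} has size at most $3m+36W+d^2$ and maximum fanout at most
$d+2$. It can be computed in $\Oh(md)$ steps.
\end{lemma}

\begin{proof}
Fix $h$ with $0\le h<d$. Consider a branching node $v$ of height $h+1$ with children $L$ and $R$ such
that $t_{m-1}\notin I_v$, and let $t_j$ be the input following $I_v$. Each idle leaf below $R$ is
charged to $j$ or to the index of an input of $I_R$, and $\kappa_i(R)\le h$ for all $i$. Hence
Lemma~\ref{lem:account}(c) and Lemma~\ref{lem:waste} give
$\room(R)\le(h+4)W(I_R)+3W(t_j)$. As $w(R)\le W(I_L)$, we obtain
\[
 2^h=w(R)+\room(R)\le(h+4)\,W(I_v)+3\,W(t_j)\,.
\]
For different nodes $v$ of this kind, the intervals $I_v$ are disjoint and the inputs $t_j$ are
distinct. At most one node of height $h+1$ has $t_{m-1}\in I_v$. So there are at most
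$1+(h+7)2^{-h}W$ branching nodes of height $h+1$. By Lemma~\ref{lem:circuit} and
$\sum_{h\ge0}(h+1)(h+7)2^{-h}=36$, the size is at most
\[
 3m+\sum_{h=0}^{d-1}(h+1)\big(1+(h+7)2^{-h}W\big)\le3m+d^2+36W\,.
\]

The nodes whose lists contain a given signal lie on one path from a leaf to the root. Therefore the
signal belongs to at most $d$ of the lists $T_u$. Apart from that, it feeds at most one gate in an
addition of lists and, if it is an input, occurs at most once as $F_0(B_j)$ or $F_1(B_j)$. All other
gates belong to a formula. Constants occur only in this formula, and removing them increases no fanout.

Each non-idle node lies on the path from the root to a placed input, and each idle leaf has a non-idle
parent. So the tree has $\Oh(md)$ nodes. If we store the total weight of the inputs of each type in
$I_v$, each node is created in a constant number of steps. We keep the lists sorted by rank. They are
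added only at the $m-1$ branching nodes, in $\Oh(d)$ steps each. The formula has $\Oh(md)$ leaves and
is built in one traversal of the tree.
\end{proof}

To make $W$ linear in $m$, we round up early arrival times. This idea is taken from \cite{BH}; we only
choose a finer threshold. In the running time, operations on numbers, including one evaluation of
$\varphi$, are counted at unit cost.

\begin{theorem}\label{thm:main}
Fix $0<\eps\le0.1$. Given $m\ge2$ inputs with arbitrary types and arrival times in $\N$, and
$\beta\in\{0,1\}$, one can compute in time $\Oh(m\log m)$ a circuit for $F_\beta(t)$ with size
$\Oh(m)$, maximum fanout $\Oh(\log m)$ and delay at most
\[
 \log W+\log\log m+3\,.
\]
If $m$ exceeds a constant depending only on $\eps$, the delay is at most
\[
 \lceil\log W+\log\log m-2+\eps\rceil\,.
\]
In particular, these bounds hold for \aop s.
\end{theorem}

\begin{proof}
For $m\le5$, we use the defining formula of $F_\beta(t)$. After removing the constant, it has at most
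$m-1\le\log\log m+3$ gates, and all arrival times are at most $\log W$.

Let $m\ge6$ and $\eta:=\eps/2$. For $s\in\mathbb Z$, let $W_s$ be the total weight for the arrival
times $\max\{0,a(t_i)-s\}$. With $A:=\max_ia(t_i)$, we have $W_s=m$ for $s\ge A$, and
$2^{A-s}\le W_s\le2W_{s+1}$ for all $s$. Let $s$ be the largest integer with $W_s\ge(1+1/\eta)m$. It
is found by trying $\Oh(\log m)$ values downwards from $A$, and it satisfies $W_s<2(1+1/\eta)m$.
Moreover,
\[
 W_s\le m+2^{-s}W\le\frac{\eta}{1+\eta}\,W_s+2^{-s}W\,,
 \qquad\text{so}\qquad 2^sW_s\le(1+\eta)W\,.
\]
The modified instance has entropy at most $\log m$. Hence Theorem~\ref{thm:weight} applies to it with
$d:=\lceil\log W_s+\log\varphi(\log m)\rceil=\Oh(\log m)$, and Lemma~\ref{lem:size} gives the bounds on
size, fanout and running time. Each original arrival time is at most the modified one plus $s$. So
the delay for the original arrival times is at most
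\[
 d+s\le\big\lceil\log W+\log\big((1+\eta)\,\varphi(\log m)\big)\big\rceil\,.
\]
For $m\ge6$, we have $(1+\eta)\varphi(\log m)\le1.05\,(2\log m+4)\le4\log m$, which gives the first
delay bound. The second follows from $\log(1+\eta)\le\frac34\eps$ and
$\log\varphi(\log m)=\log\log m-2+o(1)$.
\end{proof}

\section{Lower Bounds on Delay}\label{sec:lower}

We call arrival times \textbf{paired} if $a(t_{2j})=a(t_{2j+1})$ whenever $2j+1<m$. This covers
uniform arrival times. It also covers the carry bits \eqref{eq:carry} with $a(g_i)=a(p_i)$, a natural
condition since $g_i$ and $p_i$ are derived from the same two bits.

\begin{theorem}\label{thm:lower}
If a circuit over $\{\land,\lor\}$ computes an \aop{} with paired arrival times and has delay $d$, then
\[
 2^d\ \ge\ W\cdot\max\Big\{\frac{H+2}{8},\ \frac H4-\delta(H)\Big\}\,.
\]
\end{theorem}

Like Commentz-Walter \cite{CW}, we show that a shallow formula must repeat its inputs often. We do so
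by following pairs of assignments through the formula, as in the game of Karchmer and Wigderson
\cite{KW}. This game has been applied to \aop s before in an exact algorithm by Hegerfeld, see \cite{BHS}.

\begin{proof}
Remove all constants and unfold the circuit into a formula of delay at most $d$. Let $n_i\ge1$ be the
number of leaves labeled $t_i$. By Remark~\ref{rem:kraft},
\begin{equation}\label{eq:kraftlb}
 \sum_in_i\,W(t_i)\le2^d\,,
\end{equation}
so $x\ge0$. We extend the alternating sequence of types by $\circ_m$, set $n_m:=0$, and call
$\circ_i$ the type of the index $i$. For $0\le i\le m$, define an assignment $y^i\in\{0,1\}^m$ by
\[
 y^i_l:=\begin{cases}e(\circ_l)&l<i\,,\\ 1-e(\circ_i)&l=i\,,\\ e(\circ_i)&l>i\,.\end{cases}
\]
The \aop{} has value $1-e(\circ_i)$ on $y^i$. If $\circ_i=\lor$ and $\circ_{i'}=\land$, then the only
coordinate $l$ with $y^i_l=1$ and $y^{i'}_l=0$ is $l=\min\{i,i'\}$.

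We assign to each node $v$ of the formula a set $X_v$ of indices such that the subformula at $v$ has
value $1-e(\circ_i)$ on $y^i$ for all $i\in X_v$. The root receives $\{0,\dots,m\}$. A $\circ$-gate
passes its indices of type $\dual$ to both children. It passes each of its indices $i$ of type $\circ$
to exactly one child, namely one that has value $1-e(\circ)$ on $y^i$. The child receiving the largest
index of type $\circ$ is called the right child, and the other one the left child. If there is no such
index, we name the children arbitrarily.

If $i<i'$ are indices of different types in $X_v$, the nodes below $v$ that receive both of them form a
path from $v$ to a leaf. By the above property of the assignments, this leaf is labeled $t_i$. For
$2j<m$, let $P_j$ be the path obtained in this way from the root and the indices $2j$ and $2j+1$. It
ends in a leaf labeled $t_{2j}$, so it has at most $d-a(t_{2j})$ edges. Let $\lambda_j$ be the number of
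left children on $P_j$.

\begin{claim}
We have $n_{2j}+n_{2j+1}\ge1+\lambda_j$.
\end{claim}

\begin{claimproof}
Suppose that $P_j$ goes from a $\circ$-gate $v$ to its left child. Write $\{2j,2j+1\}=\{i,i'\}$ with
$\circ_i=\circ$. The right child receives $i'$ and an index $i''>i$ of type $\circ$. Since types
alternate, $i''\ge i+2>i'$. Hence there is a leaf labeled $t_{i'}$ below the right child. The
$\lambda_j$ subformulas found in this way are disjoint, and none of them contains the last node of
$P_j$. The claim follows.
\end{claimproof}

Let $\Lambda:=\sum_iq_i\lambda_{\lfloor i/2\rfloor}$. As the arrival times are paired,
\eqref{eq:kraftlb} and the claim imply $2^d\ge\sum_j(1+\lambda_j)W(t_{2j})\ge\frac12W(1+\Lambda)$,
that is,
\begin{equation}\label{eq:lb1}
 1+\Lambda\le2^{x+1}\,.
\end{equation}

To bound $\Lambda$ from below, let $0<\eps<1$. Walk down from the root at random, choosing the left
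child with probability $\frac{1-\eps}2$ and the right child with probability $\frac{1+\eps}2$. The walk
follows $P_j$ with probability at least
$\big(\frac{1+\eps}2\big)^{d-a(t_{2j})}\big(\frac{1-\eps}{1+\eps}\big)^{\lambda_j}$.
These events are disjoint, and each $j$ belongs to at most two inputs. With \eqref{eq:mean}, we obtain
\[
 \sum_iq_i\,(1+\eps)^{d-a(t_i)}\Big(\frac{1-\eps}{1+\eps}\Big)^{\lambda_{\lfloor i/2\rfloor}}\le2^{x+1}\,.
\]
By concavity of the logarithm,
\begin{equation}\label{eq:lb2}
 (H+x)\log(1+\eps)\le\Lambda\log\frac{1+\eps}{1-\eps}+x+1\,.
\end{equation}

For $\eps=\frac13$, inequalities \eqref{eq:lb1} and \eqref{eq:lb2} give $0.41(H+x)\le2^{x+1}+x$. As
$x\le0.6\cdot2^x$, this implies $H\le6\cdot2^x$ and thus $H+2\le8\cdot2^x$.

For the second bound, take $\ell$ and $\eps$ from \eqref{eq:eps}. If $x>\ell$, then $2^x>H$ and we are
done. Otherwise, $x+1\le2\ell$. Using $\ln(1+\eps)\ge\frac\eps{1+\eps}$ and
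$2\eps\le\ln\frac{1+\eps}{1-\eps}\le\frac{2\eps}{1-\eps^2}$ in \eqref{eq:lb2}, we get
\[
 \Lambda\ge\frac{1-\eps}2\,H-\frac{(x+1)\ln2}{2\eps}\ge\frac H2-2\,\delta(H)\,.
\]
Now \eqref{eq:lb1} yields $2^x\ge\frac H4-\delta(H)$.
\end{proof}

\begin{corollary}\label{cor:opt}
Let $d^*$ be the minimum delay of a circuit for an \aop{} with paired arrival times.
\begin{enumerate}
\item[(a)] The delay bound $\lceil\log W+\log\varphi(H)\rceil$ given by Theorem~\ref{thm:weight} is at
most $d^*+4$. If $H$ exceeds an absolute constant, it is at most $d^*+1$.
\item[(b)] For $H\to\infty$, we have $d^*=\lceil\log W+\log H-2+o(1)\rceil$. In particular, the
minimum depth of an \aop{} on $m$ inputs is $\lceil\log m+\log\log m-2+o(1)\rceil$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\psi(H)$ be the maximum in Theorem~\ref{thm:lower}. As $d^*$ is an integer, we have
\[
 \lceil\log W+\log\psi(H)\rceil\le d^*\le\lceil\log W+\log\varphi(H)\rceil\,.
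\]
Moreover, $\varphi(H)\le16\,\psi(H)$, and both functions are $(\frac14+o(1))H$.
\end{proof}

The values of $\log m+\log\log m$ are unbounded and their increments tend to $0$. So by (b), the second
bound of Theorem~\ref{thm:main} fails for infinitely many $m$ if $-2+\eps$ is replaced by any constant
less than $-2$.

\section{Computing All Carry Bits}\label{sec:adder}

The carry bits \eqref{eq:carry} are the values of $F_0$ on suffixes of
$t=(g_{n-1},p_{n-1},\dots,g_1,p_1,g_0)$. We show that all suffixes can be handled together.

\begin{theorem}\label{thm:adder}
For $m\ge2$ inputs with arbitrary types and arrival times in $\N$, there is a circuit of size $\Oh(m)$
that computes $F_\beta((t_i,\dots,t_{m-1}))$ for all $i$ and $\beta$ and has delay at most
\[
 \lceil\log W+\log(H+2)\rceil+17\,.
\]
\end{theorem}

Reducing the size of an adder by grouping its inputs is classical \cite{Khrapchenko}, and it is also
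the method of \cite{BS}. What prevents a loss in delay here is Corollary~\ref{cor:blocks}: the late
signals $F_\beta(B_j)$ enter its condition only with a constant factor, while the factor $d-a_j$
applies only to the early signals $S_\circ(B_j)$.

We use the following theorem of Ladner and Fischer \cite{LF}. For any associative operation, all
prefix products of $l$ elements can be computed with at most $4l$ operations in depth
$\lceil\log l\rceil$. By symmetry, the same holds for suffix products. Identity \eqref{eq:compose}
describes an associative operation on the pairs $(F_0,F_1)$, namely the composition of monotone maps
$\{0,1\}\to\{0,1\}$. It costs four gates and has depth $2$.

\begin{proof}[Proof of Theorem~\ref{thm:adder}]
Let $\mu:=m^{1/9}$ and $d:=\lceil\log W+\log(H+2)\rceil+11$. Call an interval $I$
\textbf{$l$-small} if $|I|=1$, or if both $|I|\le m/\mu^l$ and $W(I)\le W/\mu^l$.

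Every $l$-small interval $I$ can be cut into at most $5\mu$ intervals that are $(l+1)$-small. This is
trivial for $|I|=1$. Otherwise, repeatedly cut off the longest $(l+1)$-small prefix. The union of two
consecutive pieces has more than $m/\mu^{l+1}$ inputs or weight more than $W/\mu^{l+1}$. So $I$
contains at most $2\mu$ disjoint unions of this kind, and there are at most $4\mu+1\le5\mu$ pieces.

Starting with $\mathcal P_0:=\{t\}$, we obtain successively finer partitions
$\mathcal P_1,\dots,\mathcal P_6$ of $t$, where $\mathcal P_l$ consists of at most $(5\mu)^l$
intervals, all of them $l$-small. The circuit is built in four steps.

\textbf{Step 1:} For $1\le l\le6$ and $B\in\mathcal P_l$, set $a_B:=\lceil\log W(B)\rceil$. Let
$b_B:=a_B$ if $|B|=1$, and $b_B:=a_B+\lceil\log\log m\rceil+3$ otherwise. We compute $S_\land(B)$ and
$S_\lor(B)$ by time $a_B$ using Remark~\ref{rem:kraft}. For $|B|\ge2$, we compute $F_0(B)$ and $F_1(B)$
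by time $b_B$ using Theorem~\ref{thm:main} with $\eps=0.1$. This takes $\Oh(m)$ gates in total.

\textbf{Step 2:} For $1\le l\le6$ and $B\in\mathcal P_l$, consider the member of $\mathcal P_{l-1}$
containing $B$, and let $J_B$ be its suffix beginning with $B$. We regard $J_B$ as a block instance
with at most $5\mu$ blocks from $\mathcal P_l$.

\begin{claim}
For each of these block instances, the run for $d$ succeeds.
\end{claim}

\begin{claimproof}
If $B\in\mathcal P_l$ and $|B|\ge2$, then every $t_i\in B$ satisfies
$\log(1/q_i)\ge\log\mu=\frac19\log m$. Hence
\[
 2^{b_B}\le32\,W(B)\log m\le288\sum_{t_i\in B}W(t_i)\log(1/q_i)\,.
\]
Including the blocks with a single input, we get $\sum_{B\in\mathcal P_l}2^{b_B}\le W(1+288H)$. In
particular, $d\ge b_B$ for all $B$. Furthermore, $2^{a_B}\le2W(B)$ and $a_B\ge a(t_i)$ for $t_i\in B$,
so \eqref{eq:mean} gives $\sum_{B\in\mathcal P_l}(d-a_B)2^{a_B}\le2W(H+x)$. Altogether,
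\[
 \sum_{B\in\mathcal P_l}\big(4\cdot2^{b_B}+(d-a_B)2^{a_B}\big)\le W\big(1154(H+2)+2x\big)\le W2^x=2^d\,.
\]
The second inequality holds because $2^x\ge2048(H+2)$, which also implies $2x\le2^x/4$. All summands
are non-negative, so Corollary~\ref{cor:blocks} applies to each $J_B$. The claim follows.
\end{claimproof}

By Lemma~\ref{lem:circuit}, we obtain $F_0(J_B)$ and $F_1(J_B)$ by time $d$ with $\Oh(\mu^2)$ further
gates. There are $\Oh(\mu^6)$ choices of $l$ and $B$, so this step takes $\Oh(\mu^8)=\Oh(m)$ gates.

\textbf{Step 3:} For each $B\in\mathcal P_6$ with $|B|\ge2$, we compute $F_0$ and $F_1$ on all
suffixes of $B$ with the Ladner--Fischer circuit. It has $\Oh(|B|)$ gates and depth at most
$2\lceil\log|B|\rceil\le\frac23\log m+2$. All inputs of $B$ arrive by time
$\log W(B)\le\log W-\frac23\log m$, so the results are available by time $\log W+2\le d$. For $|B|=1$,
no gate is needed.

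\textbf{Step 4:} Each suffix of $t$ is the concatenation of a suffix of a member of $\mathcal P_6$ and,
for each $l=6,5,\dots,1$, at most one interval $J_B$ with $B\in\mathcal P_l$. We combine these at most
seven pieces by \eqref{eq:compose} in a balanced tree. This takes at most $24$ gates per suffix and
adds at most $6$ to the delay.

In total, the circuit has size $\Oh(m)$ and delay at most $d+6$.
\end{proof}

\begin{corollary}
If $a(g_i)=a(p_i)$ for all $i\ge1$, there is an $n$-bit adder of size $\Oh(n)$ whose delay exceeds the
minimum delay of any adder over $\{\land,\lor\}$ by at most $20$. For uniform arrival times, there are
adders of size $\Oh(n)$ and depth $\log n+\log\log n+\Oh(1)$.
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. Otherwise, apply Theorem~\ref{thm:adder} with $m=2n-1$. Every adder computes
$c_n$, so by Theorem~\ref{thm:lower} its delay is at least $\lceil\log W+\log(H+2)\rceil-3$. If all
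arrival times are $0$, then $W=m$ and $H=\log m$.
\end{proof}

\end{document}
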